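\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem*{notat}{Notation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\op}{\textnormal{op}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\haut}{haut}
\DeclareMathOperator{\Bhaut}{Bhaut}

\begin{document}

\title{Serre fibrations between finite topological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a complete combinatorial characterization of the Serre fibrations between finite T$_0$--spaces, valid also for arbitrary Alexandroff T$_0$--spaces. We then classify them: up to weak equivalence, the Serre fibrations with finite total space over a finite T$_0$--space $B$ correspond bijectively to the fibrations with homotopically finite fibers over the order complex of $B$. We also show that the spaces for which all these maps have the homotopy lifting property are exactly the perfectly normal ones. Finally, we realize the Hopf fibration as a Serre fibration from a space with $40$ points to a space with $6$ points, and we prove that no algorithm recognizes the Serre fibrations between finite spaces.
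\end{abstract}

\maketitle

\section{Introduction}

In this article we determine which maps between finite T$_0$--spaces are Serre fibrations, and we classify these fibrations. The solution of the first problem does not require finiteness. We prove in \ref{theo:main} that a continuous map $p\colon E\to B$ between Alexandroff T$_0$--spaces is a Serre fibration if and only if, for all $b<b'$ in $B$,
\begin{enumerate}
\item[(a)] the space $\{x\in p^{-1}(b):x\leq e\}$ is weakly contractible for every $e\in p^{-1}(b')$, and
\item[(b)] the inclusion $p^{-1}(b')\to p^{-1}(\{b,b'\})$ is a weak homotopy equivalence.
\end{enumerate}
The solution of the second one, given in \ref{theo:classification}, is a fiberwise version of McCord's theorem \cite{McC}. It implies that every fibration whose base and fiber are finite complexes is modelled by a Serre fibration between finite spaces, and that any finite model of the base can be used.

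Cianci and Ottina characterized the cofibrations between finite spaces in \cite{COcof} and classified the fiber bundles with T$_0$ fiber over Alexandroff spaces in \cite{CObun}. Our starting point is their article \cite{CO} on Hurewicz fibrations between finite T$_0$--spaces. They prove there that such a map becomes a Grothendieck bifibration once its down beat points are removed, that the converse holds if the base has a minimum, and that the spaces in (a) are contractible for a Hurewicz fibration. They also exhibit a Serre fibration which is not a Hurewicz fibration. We will deduce from their necessary condition that Hurewicz fibrations between finite spaces model only bundles with finite structure group, and thus only trivial fibrations if the base is simply connected. Serre fibrations are therefore the ones needed to carry the classical theory of fibrations over to finite spaces.

Conditions (a) and (b) have a history in the homotopy theory of categories. Condition (a) says that $p$ is a smooth functor in the sense of Grothendieck \cite{Mal}, and in its presence (b) is equivalent to the hypothesis of Quillen's Theorem B \cite{Qui}; see also \cite{Cis}. Babson's criterion \cite[Appendix B]{AD} derives from (a) and its dual that the induced map of order complexes is a quasifibration. These results concern homotopy fibers and do not provide lifts to the space $E$ itself. Lifting properties for zigzags of natural transformations, which lead to different notions, are studied in \cite{CMM}. To our knowledge, Serre fibrations between finite spaces had been neither characterized nor classified.

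\medskip

After the preliminaries, section 3 develops approximation and extension results for maps from metric spaces to Alexandroff spaces. They are inspired by Dugundji's extension theorem \cite{Dug} and by Michael's selection theory \cite{Mic}. In section 4 we use them to show that, under (a), a map $f$ with $pf\geq g$ can be replaced by a true lift of $g$. This is the central step, and it identifies smooth maps with Serre microfibrations.

Section 5 contains the characterization of Serre fibrations and determines the spaces for which they lift homotopies. In section 6 we prove the classification theorem, together with a factorization theorem. The last section is devoted to examples.

\section{Preliminaries}

We collect here the conventions and the known results on which the proofs depend.

\begin{notat}\
\begin{itemize}
\item We write $I=[0,1]$, and $i_0\colon X\to X\times I$ is the map $x\mapsto(x,0)$. The $n$--disk is $\DD^n$ and its boundary is $\Sph^{n-1}$, with $\Sph^{-1}=\varnothing$.
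\item A \emph{weak equivalence} is a weak homotopy equivalence. Weakly contractible spaces are non-empty.
\item In a metric space, $D(c,\varepsilon)$ is the open ball with center $c$ and radius $\varepsilon\in(0,\infty]$. The distance to the empty set is $\infty$.
\item An \emph{A--space} is an Alexandroff T$_0$--space.
\end{itemize}
\end{notat}

\subsection*{Alexandroff spaces}

We identify A--spaces with posets, the open sets being the lower sets. Thus $U_y=\{z:z\leq y\}$ is the smallest neighbourhood of $y$ and $F_y=\{z:z\geq y\}$ is the closure of $\{y\}$. For a continuous map $p\colon E\to B$ between A--spaces and $b\in B$ we put
\[E_b=p^{-1}(b),\qquad E_{\geq b}=p^{-1}(F_b).\]
Comparable maps between A--spaces are homotopic. Hence a retraction which is comparable with the identity is a homotopy equivalence, and an A--space with a maximum or a minimum is contractible.

Let $X$ be a topological space and let $Y$ be an A--space. A function $u\colon X\to Y$ is continuous at $c$ if and only if $u(x)\leq u(c)$ for all $x$ near $c$. If an open subset of $X\times Y$ contains $(x,y)$, then it contains $\{x\}\times U_y$.

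\begin{prop}[{\cite[Propositions 3.3 and 3.4]{CO}}]\label{prop:paste}
Let $X$ be a topological space, let $Y$ be an A--space, let $W\subseteq X$ and let $u\colon X\to Y$ and $v\colon W\to Y$ be continuous. Suppose that $W$ is closed and $v\geq u|_W$, or that $W$ is open and $v\leq u|_W$. Then the map which equals $v$ on $W$ and $u$ elsewhere is continuous.
\end{prop}

\subsection*{Order complexes}

The order complex of an A--space $Y$ has the non-empty finite chains of $Y$ as simplices. We denote by $|Y|$ its geometric realization, with the weak topology. The \emph{support} of a point of $|Y|$ is the chain whose open simplex contains it, and $\mu_Y\colon|Y|\to Y$ sends each point to the minimum of its support.

\begin{theo}[{\cite[Theorems 2 and 6]{McC}}]\label{theo:mccord}\
\begin{enumerate}
\item The map $\mu_Y$ is a weak equivalence, natural in the A--space $Y$.
\item A map between A--spaces over an A--space $B$ is a weak equivalence if it restricts to a weak equivalence between the preimages of $U_b$ for every $b\in B$. In particular, a continuous map $f\colon X\to B$ between A--spaces is a weak equivalence if every $f^{-1}(U_b)$ is weakly contractible.
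\end{enumerate}
\end{theo}

\subsection*{Fibrations}

A continuous map $p\colon E\to B$ has the \emph{homotopy lifting property} for a space $X$ if, whenever $f\colon X\to E$ and $H\colon X\times I\to B$ are continuous and $Hi_0=pf$, there is a continuous map $\widetilde H\colon X\times I\to E$ with $p\widetilde H=H$ and $\widetilde Hi_0=f$. It is a \emph{Hurewicz fibration} if this holds for all spaces and a \emph{Serre fibration} if it holds for all disks. It is a \emph{Serre microfibration} if every such problem with $X=\DD^n$ has a solution on $\DD^n\times[0,\varepsilon]$ for some $\varepsilon>0$.

We say that a continuous map $f\colon X\to B$ between A--spaces satisfies \emph{Quillen's condition} if the inclusion $X_{\geq b'}\to X_{\geq b}$ is a weak equivalence for all $b\leq b'$. Theorem B of \cite{Qui} states that in this case the canonical map from $|X_{\geq b}|$ to the homotopy fiber of $|f|$ over $b$ is a weak equivalence for every $b$. Since $|F_b|$ is contractible, a comparison of homotopy fibers gives the following form of that theorem.

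\begin{theo}[Quillen]\label{theo:quillen}
Let $f\colon X\to B$ be a map between A--spaces which satisfies Quillen's condition. Let $q\colon Y\to|B|$ be a Serre fibration and let $w\colon|X|\to Y$ be a continuous map with $qw=|f|$. Then $w$ is a weak equivalence if and only if its restriction $|X_{\geq b}|\to q^{-1}(|F_b|)$ is a weak equivalence for every $b\in B$.
\end{theo}

Every map of simplicial sets is an anodyne extension followed by a Kan fibration. The realization of a Kan fibration has the homotopy lifting property for all compactly generated Hausdorff spaces \cite[Theorem 4.5.25]{FP}. Applying this to nerves of posets we get the next statement.

\begin{prop}\label{prop:kan}
Let $p\colon E\to B$ be a continuous map between A--spaces. There exist a CW--complex $V$, which contains $|E|$ as a subcomplex and as a deformation retract, and a continuous extension $q\colon V\to|B|$ of $|p|$ which maps each open cell onto an open simplex and has the homotopy lifting property for all metric spaces.
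\end{prop}

\subsection*{Grothendieck fibrations}

A continuous map $p\colon E\to B$ between A--spaces is a \emph{Grothendieck fibration} if, for all $e\in E$ and $b\leq p(e)$, the set $U_e\cap p^{-1}(U_b)$ has a maximum $\tau_b(e)$ and $\tau_b(e)\in E_b$ \cite[Lemma 6.1]{CO}. Then $\tau_b\colon E_{\geq b}\to E_b$ is a retraction with $\tau_b(e)\leq e$. Its restrictions $E_{b'}\to E_b$, for $b\leq b'$, are the \emph{transport maps} of $p$. The map $p$ is a \emph{Grothendieck bifibration} if both $p$ and the map $p^{\op}$ between the opposite posets are Grothendieck fibrations.

\section{Preliminary results}

A continuous map from a disk to an A--space need not be constant on the open simplices of any triangulation. In this section we introduce the tools that will take the place of triangulations.

\begin{definition}
Let $X$ be a metric space. A \emph{gauge} on $X$ is a function $\delta\colon X\to(0,\infty)$, not necessarily continuous. It is \emph{adapted} to a map $u$ from $X$ to an A--space if $u(x)\leq u(c)$ whenever $d(x,c)<2\delta(c)$.

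A \emph{$\delta$--fine partition} is a family $(\varphi_j,c_j)_{j}$, where $(\varphi_j)_j$ is a partition of unity on $X$ whose closed supports form a locally finite family, $c_j\in X$ and $\supp\varphi_j\subseteq D(c_j,\delta(c_j))$.
\end{definition}

Every continuous map has an adapted gauge, and any smaller gauge is also adapted to it. Since metric spaces are paracompact, $\delta$--fine partitions exist for every $\delta$. This section rests on the following observation.

\begin{rem}\label{rem:chain}
If $\delta$ is adapted to $u$ and $d(c,c')<\delta(c)+\delta(c')$, then $u(c)$ and $u(c')$ are comparable. Indeed, if $\delta(c)\leq\delta(c')$, then $d(c,c')<2\delta(c')$ and so $u(c)\leq u(c')$.
\end{rem}

\begin{lemma}\label{lemm:kappa}
Let $X$ be a metric space, let $Y$ be an A--space and let $u\colon X\to Y$ be continuous. Let $\delta$ be adapted to $u$ and let $(\varphi_j,c_j)_j$ be a $\delta$--fine partition. Then
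\[\kappa_u(x)=\sum_j\varphi_j(x)\,u(c_j)\qquad\text{and}\qquad u^+(x)=\max\{u(c_j):x\in\supp\varphi_j\}\]
define continuous maps $\kappa_u\colon X\to|Y|$ and $u^+\colon X\to Y$. Every element $y$ of the support of $\kappa_u(x)$ satisfies $u(x)\leq y\leq u^+(x)$.
\end{lemma}

\begin{proof}
By \ref{rem:chain}, the set $\sigma_x=\{u(c_j):x\in\supp\varphi_j\}$ is a non-empty finite chain, so both maps are well defined. Its elements are greater than or equal to $u(x)$ because $\delta$ is adapted to $u$, and this gives the last claim. Each point $x$ has a neighbourhood which meets only those supports that contain $x$. On it we have $u^+\leq u^+(x)$, and $\kappa_u$ is a map into the closed simplex $\sigma_x$ with continuous barycentric coordinates.
\end{proof}

\begin{prop}\label{prop:carrier}
Let $Y$ be an A--space and let $Y_0\subseteq Y$ be such that $U_y\cap Y_0$ is weakly contractible for all $y\in Y$. Let $X$ be a metric space, let $u\colon X\to Y$ be continuous and let $G\subseteq X\times Y$ be an open set containing the graph of $u$. Then there exist continuous maps $v\colon X\to Y$ and $k\colon X\to Y_0$ such that $u\leq v$, $k\leq v$ and the graph of $v$ lies in $G$.
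\end{prop}

\begin{proof}
There is a continuous map $\theta\colon|Y|\to Y_0$ which sends each closed simplex $\sigma$ into $U_{\max\sigma}\cap Y_0$. It is constructed by induction on the skeleta: the boundary of $\sigma$ is already mapped into this weakly contractible space, so the map extends over $\sigma$.

Choose a gauge $\delta$ adapted to $u$ such that $D(c,\delta(c))\times\{u(c)\}\subseteq G$ for all $c$, and a $\delta$--fine partition. By \ref{lemm:kappa}, the maps $v=u^+$ and $k=\theta\kappa_u$ have the required properties.
\end{proof}

The next lemma provides a substitute for a neighbourhood retraction. The function $r$ is not claimed to be continuous.

\begin{lemma}\label{lemm:retraction}
Let $A$ be a closed subset of a metric space $X$, let $Y$ be an A--space, let $u\colon A\to Y$ be continuous and let $\delta$ be a gauge on $A$. Then there exist an open set $N\supseteq A$ and a function $r\colon N\to A$ such that $r|_A=\id_A$, $d(x,r(x))<\delta(r(x))$ for all $x\in N$, and $ur$ is continuous.
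\end{lemma}

\begin{proof}
Decreasing $\delta$, we may assume that it is adapted to $u$. Let $N=\bigcup_{c\in A}D(c,\delta(c))$. For $x\in N-A$ put
\[\rho(x)=\inf\{d(x,c):c\in A,\ d(x,c)<\delta(c)\}\geq d(x,A)>0,\]
and choose $c_x\in A$ such that $d(x,c_x)<\delta(c_x)$ and $d(x,c_x)<2\rho(x)$. The sets
\[W_x=D(c_x,\delta(c_x))\cap D(x,d(x,A)/2)\]
form an open cover of $N-A$. Take a locally finite open refinement $(O_j)_j$, choose $x_j$ with $O_j\subseteq W_{x_j}$ and write $c_j=c_{x_j}$.

Let $y\in N-A$. By \ref{rem:chain}, the set $\{u(c_j):y\in O_j\}$ is a finite chain. Choose an index $j$ with $y\in O_j$ at which its minimum is attained and put $r(y)=c_j$. On $A$ let $r$ be the identity. Only the continuity of $ur$ requires proof. With $y$ and $j$ as above we have $ur\leq u(c_j)=ur(y)$ on $O_j$, so $ur$ is continuous at $y$.

Now let $c\in A$ and let $y\in N$ satisfy $d(y,c)<\delta(c)/3$. We claim that $ur(y)\leq u(c)$. This is clear if $y\in A$. Otherwise $r(y)=c_x$ for some $x$ with $y\in W_x$. From $d(x,y)<d(x,c)/2$ we get $d(x,c)<2d(y,c)<\delta(c)$, and hence $\rho(x)\leq d(x,c)$. Therefore
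\[d(c_x,c)<2\rho(x)+d(x,c)\leq3d(x,c)<6d(y,c)<2\delta(c),\]
and so $u(c_x)\leq u(c)$.
\end{proof}

\begin{definition}
Let $p\colon E\to B$ be a continuous map between A--spaces and let $g\colon X\to B$ be continuous. A continuous map $f\colon X\to E$ is an \emph{upper lift} of $g$ if $pf\geq g$, and a \emph{lift} of $g$ if $pf=g$.
\end{definition}

\begin{prop}\label{prop:correction}
Let $p\colon E\to B$ be a continuous map between A--spaces, let $A$ be a closed subset of a metric space $X$ and let $g\colon X\to B$ be continuous. Let $f$ be an upper lift of $g$ whose graph lies in an open set $G\subseteq X\times E$. Then every upper lift $k$ of $g|_A$ such that $k\leq f|_A$ extends to an upper lift of $g$ whose graph lies in $G$.
\end{prop}

\begin{proof}
Choose a gauge $\delta$ on $A$ such that
\[f(x)\leq f(c),\qquad g(x)\leq g(c)\qquad\text{and}\qquad(x,f(c))\in G\]
for all $c\in A$ and all $x\in X$ with $d(x,c)<\delta(c)$. Apply \ref{lemm:retraction} to $(k,f|_A)\colon A\to E\times E$. We obtain $r\colon N\to A$ such that $kr$ and $fr$ are continuous. On $N$ we have $fr\geq f$, $kr\leq fr$ and $pkr\geq gr\geq g$, and the graphs of $fr$ and $kr$ lie in $G$.

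Let $O$ be open with $A\subseteq O\subseteq\overline O\subseteq N$. By \ref{prop:paste}, the map $f'$ which equals $fr$ on $\overline O$ and $f$ elsewhere is continuous. By \ref{prop:paste} again, so is the map which equals $kr$ on $O$ and $f'$ elsewhere. The latter is the required extension.
\end{proof}

\section{Smooth maps and microfibrations}

The following definition is Grothendieck's notion of smooth functor \cite{Mal} in the case of posets.

\begin{definition}
A continuous map $p\colon E\to B$ between A--spaces is \emph{smooth} if $U_e\cap E_b$ is weakly contractible for all $e\in E$ and all $b\leq p(e)$.
\end{definition}

For $b=p(e)$ the condition always holds, since $e$ is then the maximum of $U_e\cap E_b$.

\begin{theo}\label{theo:rectification}
Let $p\colon E\to B$ be a smooth map between A--spaces, let $A$ be a closed subset of a metric space $X$ and let $g\colon X\to B$ be continuous. Let $f$ be an upper lift of $g$ such that $pf=g$ on $A$. Then $g$ has a lift which coincides with $f$ on $A$.
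\end{theo}

\begin{proof}
We will cover $X$ by a sequence of closed sets on which $g$ is locally constant and correct $f$ on them one at a time. The graphs of the corrections will be confined to a decreasing sequence of open sets, and this will make the limit continuous.

For $n\geq1$ let
\[C_n=\{c\in X:g(x)\leq g(c)\text{ for all }x\in D(c,1/n)\}.\]
These sets increase with $n$ and cover $X$. If $c,c'\in C_n$ and $d(c,c')<1/n$, then $g(c)\leq g(c')\leq g(c)$, so $g|_{C_n}$ is locally constant. Moreover, $C_n$ is closed. Indeed, let $y\in\overline{C_n}$ and $x\in D(y,1/n)$. For $c\in C_n$ close enough to $y$ we have $d(x,c)<1/n$ and $g(c)\leq g(y)$, whence $g(x)\leq g(y)$.

Put $A_0=A$, $A_n=A\cup C_n$ for $n\geq1$, and $X_n=X-A_n$. Starting from $f_0=f$ and $G_{-1}=X\times E$, we will construct upper lifts $f_n$ of $g$ and open sets $G_n\subseteq G_{n-1}$ such that, for all $n\geq0$,
\begin{enumerate}
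\item $pf_n=g$ on $A_n$;
\item $f_{n+1}=f_n$ on $A_n$, and the graph of $f_{n+1}|_{X_n}$ lies in $G_n$;
\item every function $X\to E$ which equals $f_n$ on $A_n$, and whose graph over $X_n$ lies in $G_n$, is continuous at each point of $A_n$.
\end{enumerate}

Suppose that $f_n$ and $G_{n-1}$ have been constructed, so that the graph of $f_n|_{X_n}$ lies in $G_{n-1}$. Define
\[G_n=G_{n-1}\cap\bigcup_{y\in X_n}D(y,d(y,A_n)/2)\times U_{f_n(y)}.\]
This is an open subset of $X_n\times E$ which contains the graph of $f_n|_{X_n}$. To prove (3), let $a\in A_n$ and choose $\varepsilon>0$ such that $f_n\leq f_n(a)$ on $D(a,2\varepsilon)$. Let $(x,e)\in G_n$ with $d(x,a)<\varepsilon$. There is $y\in X_n$ such that $d(x,y)<d(y,a)/2$ and $e\leq f_n(y)$. Then $d(y,a)<2d(x,a)<2\varepsilon$, so $e\leq f_n(a)$. Thus a function as in (3) maps $D(a,\varepsilon)$ into $U_{f_n(a)}$, as required.

Next we construct $f_{n+1}$. The set $C=C_{n+1}\cap X_n$ is closed in $X_n$, and it is the disjoint union of its relatively open subsets $C\cap g^{-1}(b)$, $b\in B$. The map $f_n$ sends $C\cap g^{-1}(b)$ into $E_{\geq b}$. Since $p$ is smooth, we can apply \ref{prop:carrier} on this subset with $Y=E_{\geq b}$ and $Y_0=E_b$. Doing so for every $b$, we obtain continuous maps $v,k\colon C\to E$ such that
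\[f_n|_C\leq v,\qquad k\leq v,\qquad pk=g|_C,\]
and the graph of $v$ lies in $G_n$. By \ref{prop:paste}, the map $X_n\to E$ which equals $v$ on $C$ and $f_n$ elsewhere is continuous. It is an upper lift of $g|_{X_n}$ with graph in $G_n$. By \ref{prop:correction}, applied in the metric space $X_n$, the map $k$ extends to an upper lift of $g|_{X_n}$ with graph in $G_n$. Let $f_{n+1}$ be this extension on $X_n$ and $f_n$ on $A_n$. It is continuous on the open set $X_n$ by construction and at the points of $A_n$ by (3). Also $pf_{n+1}=g$ on $A_n\cup C=A_{n+1}$. This completes the induction.

Finally, define $h\colon X\to E$ by $h=f_n$ on $A_n$. By (1) and (2), $h$ is well defined, $ph=g$ and $h=f$ on $A$. Fix $n$. Each $x\in X_n$ belongs to $X_m\cap A_{m+1}$ for some $m\geq n$, and then $(x,h(x))=(x,f_{m+1}(x))\in G_m\subseteq G_n$. By (3), $h$ is continuous at the points of $A_n$. Since the sets $A_n$ cover $X$, the map $h$ is continuous.
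\end{proof}

\begin{theo}\label{theo:micro}
Let $p\colon E\to B$ be a continuous map between A--spaces. The following conditions are equivalent.
\begin{enumerate}
\item $p$ is a Serre microfibration.
\item $p$ is smooth.
\item If $A$ is a closed subset of a metric space $X$ and $g\colon X\to B$ is continuous, then every lift of $g|_A$ extends to a lift of $g$ on a neighbourhood of $A$.
\end{enumerate}
\end{theo}

\begin{proof}
We begin with $(1)\Rightarrow(2)$. Let $e\in E$, $b\leq p(e)$ and $n\geq0$, and let $s\colon\Sph^{n-1}\to U_e\cap E_b$ be continuous. Put $T=\DD^n\times\{0\}\cup\Sph^{n-1}\times I$ and define continuous maps $H\colon\DD^n\times I\to B$ and $f\colon T\to E$ by
\[H(z,t)=\begin{cases}p(e)&\text{if $t=0$,}\\ b&\text{if $t>0$,}\end{cases}\qquad
f(z,t)=\begin{cases}e&\text{if $t=0$,}\\ s(z)&\text{if $t>0$.}\end{cases}\]
The pair $(\DD^n\times I,T)$ is homeomorphic to $(\DD^n\times I,\DD^n\times\{0\})$, so $f$ extends to a lift $\widetilde H$ of $H$ on a neighbourhood of $T$. The set $\widetilde H^{-1}(U_e)$ is a neighbourhood of $\DD^n\times\{0\}$ and hence contains $\DD^n\times\{\varepsilon\}$ for some $\varepsilon>0$. Then $z\mapsto\widetilde H(z,\varepsilon)$ extends $s$ to a map $\DD^n\to U_e\cap E_b$. Thus $U_e\cap E_b$ is weakly contractible.

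To prove $(2)\Rightarrow(3)$, let $f$ be a lift of $g|_A$. Choose a gauge $\delta$ on $A$ such that $g\leq g(c)$ on the ball $D(c,\delta(c))$ of $X$ for all $c\in A$, and apply \ref{lemm:retraction} to $f$. Then $fr$ is an upper lift of $g|_N$ which extends $f$, and \ref{theo:rectification} applies to it.

The implication $(3)\Rightarrow(1)$ is the case of the pair $(\DD^n\times I,\DD^n\times\{0\})$.
\end{proof}

\section{Serre fibrations and homotopy lifting}

Criteria for a microfibration to be a Serre fibration have been given by Meigniez \cite{Mei}, Weiss \cite{Wei} and Raptis \cite{Rap}. We will instead construct upper lifts of homotopies and apply \ref{theo:rectification}, since this works for all metric spaces.

\begin{prop}\label{prop:upper}
Let $p\colon E\to B$ be a map between A--spaces which satisfies Quillen's condition. Let $X$ be a metric space and let $f\colon X\to E$ and $H\colon X\times I\to B$ be continuous maps with $Hi_0=pf$. Then $H$ has an upper lift $K$ such that $Ki_0=f$.
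\end{prop}

\begin{proof}
Let $q\colon V\to|B|$ be as in \ref{prop:kan}. For $b\in B$ let
\[V_b=q^{-1}(|F_b|)=\{v\in V:\mu_Bq(v)\geq b\}.\]
This is a subcomplex of $V$ and $V_b\cap|E|=|E_{\geq b}|$. By \ref{theo:quillen}, the inclusion $|E_{\geq b}|\to V_b$ is a weak equivalence.

We claim that there is a homotopy $R\colon V\times I\to V$ relative to $|E|$, from the identity to a retraction $R_1\colon V\to|E|$, such that $R(V_b\times I)\subseteq V_b$ for all $b$. We construct it by induction on the skeleta. Let $s$ be an open $n$--cell outside $|E|$ and let $b$ be the constant value of $\mu_Bq$ on $s$. The closure of $s$ lies in $V_b$. The characteristic map of $s$ and the part of $R$ already defined give a map $\DD^n\times\{0\}\cup\Sph^{n-1}\times I\to V_b$ which sends $\Sph^{n-1}\times\{1\}$ into $|E_{\geq b}|$. As $|E_{\geq b}|\to V_b$ is a weak equivalence, this extends to a map $\DD^n\times I\to V_b$ sending $\DD^n\times\{1\}$ into $|E_{\geq b}|$, which defines $R$ on $s\times I$. If $s\subseteq V_{b'}$, then $b'\leq b$ and $R(s\times I)\subseteq V_b\subseteq V_{b'}$. This proves the claim.

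Let $\rho=\mu_ER_1\colon V\to E$. If $v\in V$ and $b=\mu_Bq(v)$, then $R_1(v)\in|E_{\geq b}|$. Hence
\[p\rho\geq\mu_Bq\qquad\text{and}\qquad\rho|_{|E|}=\mu_E.\]

Give $X\times I$ the maximum metric and identify $X$ with $X\times\{0\}$. Choose a gauge $\delta$ adapted to $H$ such that $\delta|_X$ is adapted to $f$ and $\delta(x,t)\leq t$ for $t>0$. Let $(\varphi_j,c_j)_j$ be a $\delta$--fine partition. If $c_j\notin X$, then $\varphi_j$ vanishes on $X$, so the remaining indices give a $\delta|_X$--fine partition of $X$. The maps $\kappa_H$ and $\kappa_f$ which \ref{lemm:kappa} associates to these partitions satisfy $\kappa_Hi_0=|p|\kappa_f$. Therefore there is a continuous map $L\colon X\times I\to V$ with $qL=\kappa_H$ and $Li_0=\kappa_f$. By \ref{lemm:kappa},
\[p\rho L\geq\mu_B\kappa_H\geq H\qquad\text{and}\qquad\rho Li_0=\mu_E\kappa_f\geq f.\]
Thus $\rho L$ is an upper lift of $H$, and \ref{prop:correction} with $G=X\times I\times E$ shows that $f$ extends to an upper lift of $H$.
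\end{proof}

\begin{lemma}\label{lemm:two}
Let $p\colon E\to B$ be a smooth map between A--spaces and let $b<b'$. Then $E_{b'}\to p^{-1}(\{b,b'\})$ is a weak equivalence if and only if $E_{\geq b'}\to E_{\geq b}$ is one.
\end{lemma}

\begin{proof}
If $S\subseteq B$ has a minimum $a$, then the inclusion $E_a\to p^{-1}(S)$ is a weak equivalence by \ref{theo:mccord}, because the preimage of $U_e$ is $U_e\cap E_a$. It follows that $E_{b'}\to E_{\geq b'}$ is a weak equivalence and, comparing both spaces with $E_b$, that $p^{-1}(\{b,b'\})\to E_{\geq b}$ is one too. These two inclusions form a commutative square with those of the statement.
\end{proof}

We can now prove the main theorem of the article.

\begin{theo}\label{theo:main}
Let $p\colon E\to B$ be a continuous map between Alexandroff T$_0$--spaces. The following conditions are equivalent.
\begin{enumerate}
\item $p$ is a Serre fibration.
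\item For all $b<b'$ in $B$, the restriction $p^{-1}(\{b,b'\})\to\{b,b'\}$ of $p$ is a Serre fibration.
\item For all $b<b'$ in $B$,
\begin{enumerate}
\item[(a)] $U_e\cap p^{-1}(b)$ is weakly contractible for every $e\in p^{-1}(b')$, and
\item[(b)] the inclusion $p^{-1}(b')\to p^{-1}(\{b,b'\})$ is a weak equivalence.
\end{enumerate}
\item $p$ is smooth and satisfies Quillen's condition.
\item $p$ has the homotopy lifting property for all metric spaces.
\end{enumerate}
\end{theo}

\begin{proof}
The implications $(5)\Rightarrow(1)\Rightarrow(2)$ are clear. Assume (2). Then (a) follows from \ref{theo:micro}, applied to the restriction of $p$, and (b) holds because the base $\{b,b'\}$ is contractible. The implication $(3)\Rightarrow(4)$ follows from \ref{lemm:two}.

Assume (4). Let $X$ be a metric space and let $f\colon X\to E$ and $H\colon X\times I\to B$ be continuous with $Hi_0=pf$. By \ref{prop:upper}, $H$ has an upper lift which starts at $f$. By \ref{theo:rectification}, applied to the pair $(X\times I,X\times\{0\})$, it has a lift which starts at $f$.
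\end{proof}

\begin{rem}\label{rem:hasse}
If $B$ is finite and $p$ is smooth, then by \ref{lemm:two} it is enough to check (b) on the edges of the Hasse diagram of $B$.
\end{rem}

\begin{coro}\label{coro:groth}
Let $p\colon E\to B$ be a continuous map between A--spaces.
\begin{enumerate}
\item If $p$ is a Grothendieck fibration, then it is a Serre fibration if and only if its transport maps are weak equivalences.
\item The maps $p$ and $p^{\op}$ are both Serre fibrations if and only if they are both smooth.
\end{enumerate}
\end{coro}

\begin{proof}
A Grothendieck fibration is smooth, since each $U_e\cap E_b$ with $b\leq p(e)$ has a maximum. Moreover $\tau_b$ restricts to a homotopy equivalence $p^{-1}(\{b,b'\})\to E_b$, so (b) holds exactly when the transport map $E_{b'}\to E_b$ is a weak equivalence. This proves (1).

If $p$ is smooth and $b<b'$, then $E_b\to p^{-1}(\{b,b'\})$ is a weak equivalence by the proof of \ref{lemm:two}. Since a poset and its opposite have the same order complex, this is condition (b) for $p^{\op}$. Item (2) follows by symmetry.
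\end{proof}

Item (2) shows that the hypotheses of Babson's criterion say precisely that $p$ and $p^{\op}$ are Serre fibrations.

We now find the largest class of spaces that can replace metric spaces in \ref{theo:main} for all maps between finite spaces. We call a space \emph{perfectly normal} if each of its open sets has the form $\psi^{-1}((0,1])$ for a continuous map $\psi$ to $I$. Points are not required to be closed.

\begin{theo}\label{theo:test}
A topological space $X$ is perfectly normal if and only if every Serre fibration between finite T$_0$--spaces has the homotopy lifting property for $X$.
\end{theo}

\begin{proof}
Suppose that $X$ is perfectly normal. Let $p\colon E\to B$ be a Serre fibration between finite T$_0$--spaces and let $f\colon X\to E$ and $H\colon X\times I\to B$ be continuous with $Hi_0=pf$. For $b\in B$ and a closed interval $J\subseteq I$ with rational endpoints, the set $O_{b,J}=\{x:H(\{x\}\times J)\subseteq U_b\}$ is open, and
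\[H^{-1}(U_b)=\bigcup_JO_{b,J}\times\operatorname{int}_I(J).\]
Choose a map to $I$ as in the definition for each of the countably many sets $O_{b,J}$ and $f^{-1}(U_e)$. These maps define a continuous surjection $\psi$ from $X$ onto a subspace $Z$ of $I^{\N}$. The sets $f^{-1}(U_e)$ and $H^{-1}(U_b)$ are preimages of open subsets of $Z$ and of $Z\times I$. Since $E$ and $B$ are T$_0$, it follows that $f=f'\psi$ and $H=H'(\psi\times\id_I)$ with $f'$ and $H'$ continuous and $H'i_0=pf'$. As $Z$ is metrizable, \ref{theo:main} gives a lift of $H'$ starting at $f'$, and we compose it with $\psi\times\id_I$.

For the converse we use a single map. It is obtained by adding maxima to the map with which Gavrilovich and Pimenov express normality as a lifting property \cite{GP}. Let $B=\{a,b_0,b_1,c\}$ and $E=\{u_0,u_1,m,v_0,v_1,z\}$, with the orders generated by
\[a<b_i<c,\qquad u_i<m<z,\qquad u_i<v_i<z\qquad(i=0,1).\]
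Put $p(u_i)=p(m)=a$, $p(v_i)=b_i$ and $p(z)=c$. This is a Grothendieck fibration with contractible fibers, and hence a Serre fibration by \ref{coro:groth}. Suppose that it has the homotopy lifting property for $X$.

Let $S_0,S_1\subseteq X\times[\frac12,1]$ be such that neither meets the closure of the other, and let $K_i=\overline{S_i}\cup(X\times\{0\})$. Define $H\colon X\times I\to B$ to be $c$ on $K_0\cap K_1$, $b_i$ on $K_i-K_{1-i}$ and $a$ elsewhere. Then $H$ is continuous, so it has a lift $\widetilde H$ starting at the constant map $z$. The sets $O_i=\widetilde H^{-1}(\{u_i,v_i\})$ are open and disjoint, and $S_i\subseteq O_i$.

In particular, $X$ is normal. We conclude with an argument of Kat\v etov \cite{Kat}. Given a closed set $A\subseteq X$, take $S_0=A\times[\frac12,1)$ and $S_1=(X-A)\times\{1\}$. Then
\[A=\bigcap_{n\geq2}\{x\in X:(x,1-1/n)\in O_0\}.\]
So $A$ is a closed $G_\delta$ subset of a normal space, and by Urysohn's lemma it is the zero set of a continuous map to $I$.
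\end{proof}

\section{Classification of Serre fibrations}

In this section we show that Serre fibrations between finite spaces are as abundant as they could be. We say that a space is \emph{homotopically finite} if it has the weak homotopy type of a finite CW--complex. Every finite T$_0$--space is homotopically finite by \ref{theo:mccord}.

The proof of the first lemma glues two non-Hausdorff mapping cylinders, for which see \cite{Bar}.

\begin{lemma}\label{lemm:attach}
Let $P$ be an A--space, let $Y$ be a topological space and let $w\colon|P|\to Y$ be continuous. Then there exist an A--space $Q$ containing $P$ as a closed subspace and a weak equivalence $|Q|\to Y$ which extends $w$. If $P$ is finite and $Y$ is homotopically finite, then $Q$ can be taken to be finite.
\end{lemma}

\begin{proof}
Choose a simplicial complex $L$ and a weak equivalence $\lambda\colon|L|\to Y$. The map $w$ factors through $\lambda$ up to homotopy. By simplicial approximation there are a subdivision $K$ of the order complex of $P$ and a simplicial map $\phi\colon K\to L$ such that $\lambda|\phi|\simeq w$. Under the finiteness hypotheses we take $L$ and $K$ finite.

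Let $P'$ and $L'$ be the posets of simplices of $K$ and $L$, so that $|P'|=|P|$ and $|L'|=|L|$ by barycentric subdivision. Let $\phi'\colon P'\to L'$ be induced by $\phi$, and let $\pi\colon P'\to P$ send $\sigma$ to the maximum of the smallest simplex of $|P|$ which contains $\sigma$. Linear homotopies show that $|\phi'|\simeq|\phi|$ and $|\pi|\simeq\id$.

Let $Q$ be the disjoint union of the posets $P$, $P'$ and $L'$, where in addition $\sigma\in P'$ lies below $y\in P$ if $\pi(\sigma)\leq y$, and below $\tau\in L'$ if $\phi'(\sigma)\leq\tau$. Then $P$ is closed in $Q$. Put $Q_1=P'\cup P$ and $Q_2=P'\cup L'$. The maps $\pi$ and $\phi'$ extend to retractions $Q_1\to P$ and $Q_2\to L'$ which are greater than or equal to the identity. Moreover $|Q|=|Q_1|\cup|Q_2|$ and $|Q_1|\cap|Q_2|=|P'|$.

Since $|\pi|$ is a homotopy equivalence, $|P'|$ is a strong deformation retract of $|Q_1|$. We thus obtain a homotopy equivalence $r\colon|Q|\to|Q_2|\to|L|$ which restricts to $|\phi'|$ on $|P'|$. The inclusion of $|P'|$ in $|Q|$ is homotopic to $j|\pi|$, where $j$ is the inclusion of $|P|$. Hence $rj\simeq rj|\pi|\simeq|\phi|$ and $\lambda rj\simeq w$. By the homotopy extension property, the weak equivalence $\lambda r$ is homotopic to an extension of $w$.
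\end{proof}

\begin{theo}\label{theo:realization}
Let $f\colon X\to B$ be a continuous map between A--spaces, where $X$ may be empty. Let $q\colon Y\to|B|$ be a Serre fibration and let $w\colon|X|\to Y$ be continuous with $qw=|f|$. Then there exist an A--space $E\supseteq X$, a Serre fibration $p\colon E\to B$ extending $f$, and a weak equivalence $\overline w\colon|E|\to Y$ extending $w$ such that $q\overline w=|p|$.

If $X$ and $B$ are finite and the fibers of $q$ are homotopically finite, then $E$ can be taken to be finite.
\end{theo}

\begin{proof}
Let $Y_b=q^{-1}(|F_b|)$. As $|F_b|$ is contractible, the fiber of $q$ over any point of $|F_b|$ is included in $Y_b$ by a weak equivalence. Hence $Y_{b'}\to Y_b$ is a weak equivalence for $b\leq b'$.

We first describe how to \emph{enlarge $X$ at a point $b\in B$}. Let $P=X_{\geq b}$. By \ref{lemm:attach}, the restriction $|P|\to Y_b$ of $w$ extends to a weak equivalence $w'\colon|Q|\to Y_b$. Extend $f|_P$ to $f'\colon Q\to F_b$ by sending $Q-P$ to $b$. This map is continuous because $P$ is closed in $Q$. The maps $qw'$ and $|f'|$ agree on $|P|$ and have contractible codomain, so they are homotopic relative to $|P|$. Lifting this homotopy relative to $|P|$, we may assume that $qw'=|f'|$. Let $X'$ be the union of $X$ and $Q$ along $P$. Since $P$ is closed in both, the union of the two orders is a partial order on $X'$, and $|X'|=|X|\cup_{|P|}|Q|$. We extend $f$ and $w$ by $f'$ and $w'$. Then $X'_{\geq b}=Q$, and $X'_{\geq a}=X_{\geq a}$ unless $a\leq b$.

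We claim that $f$ and $w$ can be extended to an A--space $Z\supseteq X$, keeping $qw=|f|$, so that $w\colon|Z_{\geq b}|\to Y_b$ is a weak equivalence for every $b$. If $B$ is finite, enlarge successively at all its points, in an order in which $b'$ precedes $b$ whenever $b'>b$. No step spoils the previous ones, and under the finiteness hypotheses $Z$ is finite. In general, put $X^0=X$ and let $X^{n+1}$ be the union along $X^n$ of the enlargements of $X^n$ at all the points of $B$. Let $Z=\bigcup_nX^n$. A compact subset of $|Z_{\geq b}|$ lies in some $|X^n_{\geq b}|$, and hence in a subcomplex $|Q|\subseteq|X^{n+1}_{\geq b}|$ on which $w$ is a weak equivalence to $Y_b$. The claim follows.

Consequently $f\colon Z\to B$ satisfies Quillen's condition, and $w\colon|Z|\to Y$ is a weak equivalence by \ref{theo:quillen}. Define
\[E=\{(z,b)\in Z\times B:b\leq f(z)\},\qquad p(z,b)=b.\]
Then $p$ is a Grothendieck fibration whose transport maps are the inclusions $Z_{\geq b'}\to Z_{\geq b}$. By \ref{coro:groth} it is a Serre fibration. We embed $Z$ in $E$, over $B$, by $z\mapsto(z,f(z))$. Since $(z,b)\leq(z,f(z))$, the subcomplex $|Z|$ is a deformation retract of $|E|$. As $q$ is a Serre fibration, $w$ extends to a map $\overline w\colon|E|\to Y$ with $q\overline w=|p|$, which is necessarily a weak equivalence.
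\end{proof}

\begin{coro}\label{coro:factorization}
Every continuous map $f\colon X\to B$ between A--spaces factors as a weak equivalence $X\to E$ followed by a Serre fibration $E\to B$, where $E$ is an A--space. If $X$ and $B$ are finite, then $E$ can be taken to be finite if and only if the homotopy fibers of $f$ are homotopically finite.
\end{coro}

\begin{proof}
Apply \ref{theo:realization} to the mapping path fibration of $|f|$. The finiteness condition is necessary because the fibers of $E\to B$ are weakly equivalent to the homotopy fibers of $f$.
\end{proof}

\begin{rem}
It follows that A--spaces, with weak equivalences and Serre fibrations, form a category of fibrant objects in the sense of Brown \cite{Bro}. Path objects are given by \ref{coro:factorization}. The other axioms are inherited from topological spaces, since A--spaces are closed under finite limits.
\end{rem}

\begin{definition}
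Let $B$ be a connected finite T$_0$--space and let $F$ be a non-empty finite CW--complex. Consider the Serre fibrations $E\to B$ such that $E$ is a finite T$_0$--space and the fibers are weakly equivalent to $F$. Two of them are \emph{equivalent} if they are joined by a zigzag of weak equivalences over $B$ between finite T$_0$--spaces. We denote the set of equivalence classes by $\Fib(B;F)$.
\end{definition}

Let $\haut(F)$ be the topological monoid of self homotopy equivalences of $F$ and let $\Bhaut(F)$ be its classifying space. Stasheff \cite{Sta} proved that the set of homotopy classes $[\,|B|,\Bhaut(F)]$ classifies the Hurewicz fibrations over $|B|$ whose fibers are homotopy equivalent to $F$, up to fiber homotopy equivalence.

\begin{theo}\label{theo:classification}
Let $B$ be a connected finite T$_0$--space and let $F$ be a non-empty finite CW--complex. Sending $p$ to the classifying map of the mapping path fibration of $|p|$ defines a bijection
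\[\Fib(B;F)\longrightarrow[\,|B|,\Bhaut(F)].\]
Moreover, any two equivalent fibrations embed in a third one by weak equivalences over $B$.
\end{theo}

\begin{proof}
For a continuous map $g$ with codomain $|B|$, let $T(g)\to|B|$ be its mapping path fibration. If $g$ is a Hurewicz fibration, then $T(g)$ is fiber homotopy equivalent to $g$. If $g$ is a map of finite complexes, then the fibers of $T(g)$ have the homotopy type of CW--complexes \cite{Mil}. We also use Dold's theorem \cite[Theorem 6.3]{Dol}: a map between Hurewicz fibrations over $|B|$ which is a homotopy equivalence on each fiber is a fiber homotopy equivalence. In particular, this applies to every weak equivalence over $|B|$ between Hurewicz fibrations whose fibers have the homotopy type of CW--complexes.

If $p$ represents an element of $\Fib(B;F)$, then by \ref{theo:mccord} the fibers of $T(|p|)$ are weakly equivalent to those of $p$, and hence homotopy equivalent to $F$. A weak equivalence over $B$ between finite T$_0$--spaces induces a weak equivalence, and so a fiber homotopy equivalence, between the associated mapping path fibrations. Thus the map of the statement is well defined.

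Let $q\colon Y\to|B|$ be a Hurewicz fibration with fibers homotopy equivalent to $F$. By \ref{theo:realization} with $X=\varnothing$, there are a Serre fibration $p\colon E\to B$ with $E$ finite and a weak equivalence $|E|\to Y$ over $|B|$. The latter induces a fiber homotopy equivalence $T(|p|)\to T(q)$. This proves surjectivity.

Finally, let $p'\colon E'\to B$ and $p''\colon E''\to B$ have the same image and let $Y=T(|p''|)$. Then there are weak equivalences $|E'|\to Y$ and $|E''|\to Y$ over $|B|$. Apply \ref{theo:realization} with $X=E'\sqcup E''$. We obtain a Serre fibration $E\to B$, with $E$ finite, and a weak equivalence $|E|\to Y$ which extends both maps. Therefore the inclusions of $E'$ and $E''$ in $E$ are weak equivalences over $B$. This proves injectivity and the last claim.
\end{proof}

We end this section by showing that few of these classes contain a Hurewicz fibration. Stong \cite{Sto} proved that every finite T$_0$--space has a deformation retract, called a \emph{core}, whose identity is not homotopic to any other self-map. Hence homotopy equivalences between cores are homeomorphisms, and two of them which are homotopic are equal.

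For a functor $\beta$ from $B$ to finite T$_0$--spaces, $\int\beta$ denotes the set of pairs $(b,x)$ with $x\in\beta(b)$, where $(b,x)\leq(b',x')$ if $b\leq b'$ and $\beta(b\leq b')(x)\leq x'$. The part of $\int\beta$ lying over $U_b$ deformation retracts onto $\beta(b)$. So, by \ref{theo:mccord}, a natural transformation whose components are weak equivalences induces a weak equivalence over $B$.

\begin{theo}\label{theo:hurewicz}
A class of $\Fib(B;F)$ contains a Hurewicz fibration if and only if it contains a fiber bundle with finite fiber. If $B$ is simply connected, this happens only for the class of the trivial fibration.
\end{theo}

\begin{proof}
By \cite{CObun}, fiber bundles over $B$ with T$_0$ fiber are Hurewicz fibrations, and they are trivial if $B$ is simply connected.

Let $p$ be a Hurewicz fibration between finite T$_0$--spaces. By \cite[Corollary 6.22]{CO}, $p$ has a fiberwise deformation retract which is a Grothendieck bifibration. By \cite[Theorem 6.4 and Remark 6.6]{CO}, this retract is isomorphic to $\int\beta\to B$ for a functor $\beta$ such that every $\beta(b\leq b')$ is a homotopy equivalence. Let $\gamma(b)$ be a core of $\beta(b)$, with inclusion $j_b$ and retraction $r_b$, and put
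\[\gamma(b\leq b')=r_{b'}\,\beta(b\leq b')\,j_b.\]
These maps are homotopy equivalences between cores and respect compositions up to homotopy. Hence they are homeomorphisms and $\gamma$ is a functor. It follows that $\int\gamma\to B$ is a fiber bundle \cite{CObun}.

Let $M(b)$ be the finite poset of the maps $\phi\colon\gamma(b)\to\beta(b)$ which are homotopic to $j_b$. The self-map $\phi\mapsto j_br_b\phi$ of $M(b)$ is homotopic to the identity, and it is constant because $r_b\phi=\id$. So $M(b)$ is contractible. Since $\beta(b\leq b')j_b\simeq j_{b'}\gamma(b\leq b')$, the formula
\[M(b\leq b')(\phi)=\beta(b\leq b')\,\phi\,\gamma(b\leq b')^{-1}\]
makes $M$ a functor. Evaluation and projection are natural transformations $\beta\Leftarrow M\times\gamma\Rightarrow\gamma$ whose components are homotopy equivalences. Therefore $p$ is equivalent to $\int\gamma\to B$.
\end{proof}

\section{Examples}

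We finish with examples which illustrate the preceding theorems and show their limits.

\subsection{The conditions of the main theorem are independent}

Let $B=\{a<b\}$. The inclusion $\{a\}\to B$ satisfies condition (a) of \ref{theo:main} but not (b), while the inclusion $\{b\}\to B$ satisfies (b) but not (a).

Let $E$ be the fence $y>x_0<x_1>x_2$ and let $p\colon E\to B$ send $y$ to $b$ and the other points to $a$. Then $U_y\cap E_a$ and $E_b$ are points and $E$ is contractible, so $p$ is a Serre fibration. This is the map for which lifts are constructed by hand in \cite[Subsection 7.2]{CO}.

In contrast with \ref{rem:hasse}, condition (a) cannot be checked on the Hasse diagram alone. Let $B=\{a<b<c\}$, and let $E$ have fibers $E_a=\{u_0<m>u_1\}$, $E_b=\{y\}$ and $E_c=\{z\}$, with the further relations $u_0<y<z$ and $u_1<z$. The projection is a Serre fibration over $\{a,b\}$ and over $\{b,c\}$. It is not one over $B$, since $U_z\cap E_a=\{u_0,u_1\}$ is not connected.

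\subsection{A Serre fibration that models the Hopf fibration}

Finite models of the Hopf map, as a homotopy class, go back to Hardie, Vermeulen and Witbooi \cite{HVW}. By \ref{theo:classification}, the Hopf fibrations over $\Sph^2$, $\Sph^4$ and $\Sph^8$ are modelled by Serre fibrations with finite total space over any finite T$_0$ models of these spheres. By \ref{theo:hurewicz}, none of these maps can be a Hurewicz fibration. We now construct explicit models for all non-trivial circle bundles over $\Sph^2$.

Let $B=\{a_0,a_1,b_0,b_1,c_0,c_1\}$ with $a_i<b_j<c_k$ for all $i,j,k$, so that $|B|=\Sph^2$. Regard $\Z$ as a fence in which every even number lies below its two neighbours. Then $S=\Z/4\Z$ is the four-point model of the circle. Fix $n\geq1$ and let $Y$ be the quotient of the subposet
\[\widetilde Y=\{(x,y)\in\Z\times\Z:y-x\in\{0,1,\ldots,4n\}\}\]
by the translation by $(4,4)$. Let $\pi_0,\pi_1\colon Y\to S$ be induced by the two projections, and define $s_0,s_1\colon S\to Y$ by $s_0(x)=(x,x)$ and $s_1(x)=(x,x+4n)$. Note that $\pi_is_k=\id_S$ for all $i,k$.

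These four maps are weak equivalences. Indeed, for $x\in\Z$ we may identify $\pi_0^{-1}(U_x)$ with $\{(x',y)\in\widetilde Y:x'\in U_x\}$. If $x$ is even, this is the fence $\{x\}\times\{x,\ldots,x+4n\}$. If $x$ is odd, it retracts onto that fence by $(x',y)\mapsto(x,\overline y)$, where $\overline y$ is the integer of $\{x,\ldots,x+4n\}$ nearest to $y$, and this retraction is greater than or equal to the identity. Hence $\pi_0$ is a weak equivalence by \ref{theo:mccord}, and then so are $s_0$, $s_1$ and $\pi_1$.

Define a contravariant functor $\Phi$ on $B$ by $\Phi(b_0)=Y$ and $\Phi(b)=S$ for $b\neq b_0$. The maps $\Phi(c_k)\to\Phi(b_0)$ and $\Phi(b_0)\to\Phi(a_i)$ are $s_k$ and $\pi_i$, and all the others are identities. Let $E$ be the set of pairs $(b,z)$ with $z\in\Phi(b)$, where $(b,z)\leq(b',z')$ if $b\leq b'$ and $z\leq\Phi(b\leq b')(z')$. Then $E$ has
\[5\cdot4+4(4n+1)=16n+24\]
points, and the projection $p_n\colon E\to B$ is a Serre fibration by \ref{coro:groth}.

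We compute $H_1(E)$. The complex $|E|$ is the union of $|E_{\geq a_0}|$ and $|E_{\geq a_1}|$. Their intersection is $|T|$, where $T=p_n^{-1}(\{b_0,b_1,c_0,c_1\})$, and the retractions $\tau_{a_i}\colon E_{\geq a_i}\to S$ are homotopy equivalences. The space $T$ is the total space of a Serre fibration whose base and fibers are models of the circle. Hence it is connected, and $H_1(T)$ is generated by the class of the fiber over $c_0$ and by the loop
\[(c_0,0),\ (b_0,(0,0)),\ (b_0,(0,1)),\ \ldots,\ (b_0,(0,4n)),\ (c_1,0),\ (b_1,0),\ (c_0,0).\]
Their images under $(\tau_{a_0},\tau_{a_1})$ in $H_1(S)\oplus H_1(S)=\Z^2$ are $(1,1)$ and $(0,n)$. The Mayer--Vietoris sequence gives $H_1(E)\cong\Z/n\Z$.

Since $\haut(\Sph^1)\simeq O(2)$, every fibration over $\Sph^2$ with fiber $\Sph^1$ is equivalent to a circle bundle, and the total space of the bundle with Euler number $k$ has first homology group $\Z/k\Z$. Thus $p_n$ corresponds under \ref{theo:classification} to the bundle with Euler number $\pm n$. In particular, $p_1$ is a model of the Hopf fibration whose total space has $40$ points and whose base has $6$.

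\subsection{Serre fibrations cannot be recognized by an algorithm}

Let $K$ be a non-empty finite simplicial complex, let $Z$ be its poset of simplices and let $E$ be obtained from $Z$ by adding a maximum $e$. Let $p\colon E\to\{a<b\}$ send $Z$ to $a$ and $e$ to $b$. Condition (b) of \ref{theo:main} holds, and $U_e\cap E_a=Z$. Hence $p$ is a Serre fibration if and only if $K$ is contractible.

By a theorem of Novikov, contractibility of finite simplicial complexes is algorithmically undecidable; see \cite{Tan}. Therefore no algorithm decides whether a map between finite T$_0$--spaces is a Serre fibration, even if the base is the Sierpinski space. In particular, the weak contractibility in \ref{theo:main} cannot be replaced by a condition that is checked by removing beat points.

\end{document}
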